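# A complete spectral criterion for causal continuity of Morse spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Morse spacetimes are causally continuous. The criterion holds in every dimension, for every index, every cone parameter and every smooth Riemannian background, and it includes all borderline cases. It depends only on the cone parameter and the Hessian eigenvalues at the critical points. In particular, the Dahinden–Jin example is causally discontinuous exactly when its anisotropy is at least $3+2\sqrt2$, whether or not the background is flat.

## 1. Introduction

Let $(N,h)$ be a smooth Riemannian manifold without boundary, of dimension $n\ge2$. Let $f$ be a Morse function on $N$ and let $\zeta>1$. The associated *Morse spacetime* is
$$M=N\setminus \operatorname{Crit}(f),\qquad g=|df|_h^2\,h-\zeta\,df\otimes df,$$
time-oriented by $\nabla f$. We assume:

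**(H)** The causal curves with both endpoints in a given compact subset of $N$ all lie in one compact subset of $N$.

This holds if $N$ is closed. It holds in the usual setting, where $N=f^{-1}(0,1)$ is the interior of a compact cobordism. It also holds for a quadratic $f$ on Euclidean $\mathbb R^n$, where a causal curve parametrised by $f$ has speed at most $C|f|^{-1/2}$.

We call $M$ *future reflecting* if $p\in\overline{I^-(q)}$ implies $q\in\overline{I^+(p)}$, and *past reflecting* if the converse holds. Since $f$ is a time function, $M$ is distinguishing. So $M$ is *causally continuous* [HS] exactly when it is both future and past reflecting.

### Previous results

Borde and Sorkin conjectured that $M$ is causally continuous if and only if no critical point has index $1$ or $n-1$. To my knowledge, the best previous results are the following.

- Borde, Dowker, Garcia, Sorkin and Surya [BDGSS] treated the indices $0$ and $n$. They also treated the case where $h$ is flat and all Hessian eigenvalues have the same modulus.
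- Dowker, Garcia and Surya [DGS] proved that a point of index $1$ or $n-1$ always causes discontinuity.
- García-Heveling [GH] proved continuity for the indices $2,\dots,n-2$ under two assumptions. First, $h$ is Euclidean and $f$ is quadratic in a common chart. Second, the eigenvalues satisfy $\max|\lambda_i/\lambda_j|<\zeta$ and $\max|\lambda_i/\lambda_j|\le 8/5$. He conjectured that violating the bound by $\zeta$ leads to discontinuity.
- Dahinden and Jin [DJ] gave a counterexample to the Borde–Sorkin conjecture. For Euclidean $h$, $\zeta=2$ and
$$f=\tfrac12(-x_1^2-bx_2^2+y_1^2+y_2^2),\tag{1}$$
their theorems give discontinuity for all sufficiently large $b$ and for $b=8$. They left open the optimal constant, other $\zeta$ and other Hessians, and they asked in particular for a proof for non-flat $h$.

### New results

Put
$$\sigma=\sqrt{1-1/\zeta},\qquad \kappa=\frac{1+\sigma}{1-\sigma}=\big(\sqrt\zeta+\sqrt{\zeta-1}\big)^2 .$$
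A *saddle* is a critical point of index $k$ with $0<k<n$. At a saddle, list the eigenvalues of $\operatorname{Hess}f$ relative to $h$, with multiplicity, as
$$-a_k\le\dots\le-a_1<0<b_1\le\dots\le b_m .$$
The saddle satisfies **condition (F)** if both of the following hold.

- **(F1)** $m\ge2$ and $b_2<\kappa b_1$.
- **(F2)** For all $i,j$, the number $\mu_{ij}=\dfrac{b_j-a_i}{2\zeta}$ satisfies either $\mu_{ij}\le b_1$, or $|\mu_{ij}-b_l|<\sigma b_l$ for some $l$.

**Condition (P)** is condition (F) with the lists $(a_i)$ and $(b_j)$ interchanged.

> **Theorem.** A Morse spacetime is future reflecting if and only if every saddle satisfies (F). It is past reflecting if and only if every saddle satisfies (P). Hence it is causally continuous if and only if every saddle satisfies both.

**Corollary.** Suppose that no critical point has index $1$ or $n-1$.

1. If $a_2\ge\kappa a_1$ or $b_2\ge\kappa b_1$ at some saddle, then $M$ is causally discontinuous.
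2. If all consecutive ratios $a_{i+1}/a_i$ and $b_{j+1}/b_j$ are less than $\kappa$ at every saddle, then $M$ is causally continuous.
3. If $n=4$, then $M$ is causally continuous if and only if $\max(a_2/a_1,\,b_2/b_1)<\kappa$ at every saddle.

*Proof.* In (1), condition (F1) or its dual fails. In (2), the intervals $((1-\sigma)b_l,(1+\sigma)b_l)$ cover $[b_1,b_m]$, and $\mu_{ij}<b_m$. So (F) holds, and likewise (P). Part (3) follows from (1) and (2). ∎

Take (1) with $\zeta=2$, $b\ge1$, and any $h$ that is Euclidean at the origin. The spacetime is discontinuous **if and only if $b\ge3+2\sqrt2$**. This gives the optimal constant in [DJ] and answers their question about non-flat $h$.

Since $\kappa>\zeta$, García-Heveling's bound by $\zeta$ suffices on its own, for arbitrary $h$, but it is not sharp.

For fixed $h$ and $f$ on a compact cobordism, the Borde–Sorkin statement is true for all large $\zeta$. On the other hand, there are counterexamples to it for every $\zeta$ and every index $2\le k\le n-2$.

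Condition (F2) produces an effect that does not occur in dimension four: increasing the anisotropy can restore continuity. Take $\zeta=2$ and a single saddle with eigenvalues $(-1,-1,1,1,7,b)$, where $b\ge7$. The numbers $\mu_{ij}$ are $0$, $3/2$ and $(b-1)/4$. So the spacetime is discontinuous exactly for
$$b\in[\,5+2\sqrt2,\ 29-14\sqrt2\,]\ \cup\ [\,29+14\sqrt2,\ \infty).$$
It is discontinuous for $b=8$ and continuous for $b=10$.

### Methods and credit

The sets $\Omega^\pm$ below and the use of dilation-invariant barriers come from [DJ]. Our quadratic barriers generalise their hyperbola. The number $\kappa$ is implicit in the planar example of [GH], as presented in [DJ, §2.3]. Passing limit curves through critical points follows [GH]. Quadratic cones attached to spectral gaps are a standard tool in control theory and for inertial manifolds; see [A].

The proof does not depend on the theorems of these papers. We use standard causality theory [M]: openness of $\ll$, push-up, $J^\pm\subset\overline{I^\pm}$, and the fact that uniform limits of causal curves are causal. Causal curves are locally Lipschitz, and differential relations along them hold almost everywhere. Timelike curves are piecewise smooth.

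Replacing $f$ by $-f$ reverses time and exchanges (F) with (P). So it suffices to prove the first assertion of the Theorem.

## 2. Local set-up

Fix a saddle $c$ and assume $f(c)=0$. The Morse lemma and a linear change of variables give a *Morse chart* $z=(x,y)\in E^-\oplus E^+$ in which
$$f=\tfrac12\langle Az,z\rangle,\qquad h=I+O(|z|).$$
Here $Ae_i^-=-a_ie_i^-$ and $Ae_j^+=b_je_j^+$ for the coordinate vectors $e_i^-,e_j^+$. Norms without subscript are Euclidean. We write $\pi_\pm$ for the projections onto $E^\pm$, and $B_\delta=\{0<|z|<\delta\}$.

We have $g=g_0+O(|z|^3)$, where
$$g_0|_z(v,v)=|Az|^2|v|^2-\zeta\langle Az,v\rangle^2 .$$
The future cone of $g_0$ has axis $Az$ and half-angle $\arcsin\sigma$. These cones are invariant under dilations. Fix $r_0$ so small that $Az$ is future $g$-timelike on $B_{r_0}$, and put $W^\pm=E^\pm\cap B_{r_0}$.

Define
$$L(z,v)=|v-Az|^2-\sigma^2|Az|^2,\qquad R(z)=\frac{\langle Az,z\rangle}{|z|^2}.$$
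If $L(z,v)<0$, then $v$ is future $g_0$-timelike. Call $v$ *normalised* if $\langle Az,v\rangle=\zeta^{-1}|Az|^2$. For normalised $v$,
$$g_0|_z(v,v)=|Az|^2L(z,v).\tag{2}$$

### A quadratic identity

For a real number $\mu$ and a diagonal matrix $P$, put
$$G(z)=\langle Pz,z\rangle,\qquad S=2P(A-\mu)-P^2-\sigma^2A^2 .$$
Along any curve $z(t)$, set $\rho=\dot z-(A-P)z$. Expanding $|\rho|^2=|(\dot z-Az)+Pz|^2$ gives
$$\dot G-2\mu G=|\rho|^2+\langle Sz,z\rangle-L(z,\dot z).\tag{3}$$

### Admissible charts

Write $u\in\mathcal O^\beta$ if $u$ is smooth for small $z\neq0$ and its derivatives of each order $j\ge0$ are $O(|z|^{\beta-j})$.

Suppose $\Psi-\mathrm{id}\in\mathcal O^{1+\varepsilon}$ with $0<\varepsilon\le1$. Then $\Psi$ extends to a local $C^1$ diffeomorphism fixing $0$, and $\Psi^*g-g_0\in\mathcal O^{2+\varepsilon}$. We call the resulting chart *admissible*, and again write $g$ for $\Psi^*g$. The Morse chart is admissible with $\varepsilon=1$.

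Near $0$ in an admissible chart, future $g$-causal vectors satisfy $\langle Az,v\rangle\ge C^{-1}|z||v|$, so they can be normalised. By (2), normalised $g$-causal vectors satisfy
$$|v|\le C|z|,\qquad L(z,v)\le\frac{|(g-g_0)_z(v,v)|}{|Az|^2}\le C|z|^{2+\varepsilon}.\tag{4}$$

**Lemma 1.** In an admissible chart there are $C,\alpha>0$ with the following property. For small $\delta$, every future causal curve of $M$ with endpoints in $B_\delta$ stays in the chart. In its normalised parametrisation on $[0,T]$, it satisfies
$$|z(t)|\le C\delta\,\big(e^{-\alpha t}+e^{-\alpha(T-t)}\big).$$

*Proof.* Crossing a fixed small spherical shell around $c$ increases $f$ by at least a fixed positive amount. So for small $\delta$ the curve does not cross it (cf. [DGS, Claim 3]).

Put $\phi=\frac12\langle Az,z\rangle$. Then $\dot\phi=\zeta^{-1}|Az|^2\ge2\alpha|\phi|$ for some $\alpha>0$. Hence
$$\phi(0)e^{-2\alpha t}\le\phi(t)\le\phi(T)e^{-2\alpha(T-t)} .$$
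Since $|\dot z|\le C|z|$, we have $|z(t)|^2\le C(\phi(t+1)-\phi(t))$ if $t\le T-1$, and $|z(t)|\le C|z(T)|$ otherwise. The estimate follows. ∎

### Null rays

Let $\Omega^\pm$ be the open set of $z\ne0$ at which the vector $\pm z$ is future $g_0$-timelike. Every eigenvector of $A$ lies in $\Omega^+\cup\Omega^-$.

Suppose a metric $\tilde g$ satisfies $\tilde g_{s\omega}(\omega,\cdot)=s^2\langle\xi,\cdot\rangle$ along a ray $\{s\omega:s>0\}$, with $\xi\neq0$ constant. By the Euler–Lagrange equations, the ray is a pregeodesic if and only if
$$(\partial_X\tilde g)_{s\omega}(\omega,\omega)=0\quad\text{for all }X\perp\xi .\tag{5}$$

**Lemma 2.** Let $\Pi$ be a plane spanned by eigenvectors with eigenvalues $-a<0<b$. Let $\mu=(b-a)/(2\zeta)$, and let $\nu$ be the negative root of $\zeta\nu^2=(b-a)\nu+ab$. Then $-a<\nu<0$ and $-(1-\sigma)a<\mu<(1-\sigma)b$. Moreover:

(a) For $z\in\Pi\setminus0$, the vector $-z$ at $z$ is future $g_0$-timelike if and only if $R(z)<\nu$. It is future null if and only if $R(z)=\nu$.

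(b) On $\Pi$, the matrix $P=A-\nu$ has $S=0$.

(c) Let $\omega\in\Pi$ be a unit vector with $R(\omega)=\nu$, and put $\xi=-\zeta\nu(A-\nu)\omega$. Then $g_0|_{s\omega}(\omega,\cdot)=s^2\langle\xi,\cdot\rangle$, and the ray through $\omega$ is a null pregeodesic of $g_0$.

*Proof.* The polynomial $\zeta t^2-(b-a)t-ab$ is positive at $-a$ and negative at $0$, which locates $\nu$. The bounds on $\mu$ follow from $1/(2\zeta)=(1-\sigma^2)/2<1-\sigma$.

On $\Pi$ we have $A^2=(b-a)A+ab$. So for unit $z\in\Pi$,
$$g_0|_z(z,z)=(b-a)R+ab-\zeta R^2 .$$
This proves (a), because a causal vector $-z$ is future-directed exactly when $R<0$.

For (b), expanding gives $\zeta S=A^2-(b-a)A-\big(\zeta\nu^2-(b-a)\nu\big)=0$.

The formula in (c) follows from $|A\omega|^2=\zeta\nu^2$. The gradient of $z\mapsto g_0|_z(\omega,\omega)$ at $s\omega$ is $2s(A^2\omega-\zeta\nu A\omega)$. This vector lies in $\Pi$ and is orthogonal to $\omega$, so it is a multiple of $\xi$. Thus (5) holds. ∎

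## 3. Causal curves that end at a saddle

Let $J^-(c)$ be the set of $p\in M$ from which a future causal curve converges to $c$. Define $J^+(c)$ dually. In this section and the next we work in the Morse chart.

**Lemma 3.** At every saddle:

(a) $x\ll y$ for all $x\in W^-$ and $y\in W^+$.

(b) $J^-(c)\subset\overline{I^-(W^-)}$ and $J^+(c)\subset\overline{I^+(W^+)}$.

*Proof.* (a) This is the argument of [DGS, Claim 2]. We have $x\ll x':=e^Ax$ and $y':=e^{-A}y\ll y$. For large $T$, the curve $e^{tA}x'+e^{(t-T)A}y'$, $0\le t\le T$, lies in $B_{r_0}$ and is timelike. Its endpoints tend to $x'$ and $y'$ as $T\to\infty$. Openness of $\ll$ gives $x\ll y$.

(b) We prove the first inclusion; the second is its time reverse. Let $\chi$ be a compactly supported cutoff equal to $1$ on the unit ball. For small $r$, define on all of $\mathbb R^n$
$$H(z)=\big(I+\chi(z/r)(h(z)-I)\big)^{-1/2}.$$
Then $|H-I|+|z||DH|\le Cr$ everywhere. On $B_r$ we have $\nabla f=H^2Az$ and $|v|_h=|H^{-1}v|$.

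Let $\gamma$ be a future causal curve converging to $c$. The set $\overline{I^-(W^-)}$ contains the causal past of each of its points, so we may assume $\gamma\subset B_{r/2}$. Parametrise $\gamma$ by $df(\dot\gamma)=\zeta^{-1}|df|_h^2$. As in (2), this gives $|\dot\gamma-\nabla f|_h\le\sigma|\nabla f|_h$. In particular $|\dot\gamma|\le C|\gamma|$, so the parameter interval is $[0,\infty)$.

It follows that there is a measurable matrix function $U(t)$, with $\|U(t)\|\le\sigma$, such that $\gamma$ solves
$$\dot z=X_t(z):=H(z)\,(I+U(t))\,H(z)\,Az.\tag{6}$$
Every solution of (6) in $B_r$ is future causal. Also $DX_t=(I+U(t))A+O(r)$ uniformly on $\mathbb R^n$, so (6) has a global flow $\Phi_t$.

Let $\Delta$ be the difference of two solutions. For $r$ small enough,
$$|\dot\Delta|\le C|\Delta|,\qquad \frac{d}{dt}\,\tfrac12\langle A\Delta,\Delta\rangle\ge(1-\sigma)|A\Delta|^2-Cr|\Delta|^2\ge C^{-1}|\Delta|^2 .$$
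If $\Delta(0)\in E^+$, we obtain, with constants independent of $T$,
$$\sup_{[0,T]}|\Delta|^2\le C\Big(|\Delta(0)|^2+\int_0^T|\Delta|^2\Big)\le C\langle A\Delta(T),\Delta(T)\rangle\le C|\pi_+\Delta(T)|^2.\tag{7}$$

Consider the continuous map $F_T:E^+\to E^+$ given by $F_T(y)=\pi_+\Phi_T(\gamma(0)+y)$. By (7), $|F_T(y)-F_T(y')|\ge C^{-1}|y-y'|$. So its image is closed, and it is open by invariance of domain. Hence $F_T$ has a zero.

The corresponding solution $z_T$ satisfies $z_T(T)\in E^-$. By (7), $\sup_{[0,T]}|z_T-\gamma|\le C|\gamma(T)|$, which tends to $0$. For large $T$ the solution $z_T$ starts away from $0$, so by uniqueness it never vanishes. It is therefore a causal curve in $B_r$ ending on $W^-$. Since $z_T(0)\to\gamma(0)$, we get $\gamma(0)\in\overline{I^-(W^-)}$. ∎

By Lemma 3, allowing timelike curves to be broken at critical points, as in [DJ], does not change the chronological relation on $M$.

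## 4. Sufficiency of (F)

### 4.1 The flat model

For $z,w\ne0$, write $z\prec w$ if a future $g_0$-timelike curve in $\mathbb R^n\setminus0$ runs from $z$ to a positive multiple of $w$. This relation is transitive. We record four rules.

**(R1)** *If $z$ and $w$ lie in the same component of $\Omega^\pm$, then $z\prec w$.*

Join them by a smooth path $u(t)$ in $\Omega^\pm$. The curve $e^{\pm Ct}u(t)$ is future timelike for large $C$.

**(R2)** *Let $z^{\rm top}$ be the nonzero eigencomponent of $z$ with the largest eigenvalue. Then $z\prec z^{\rm top}$. Also $z\prec w$ for every eigenvector $w$ with a still larger eigenvalue.*

The direction of the timelike curve $e^{tA}z$ tends to that of $z^{\rm top}$, so (R1) gives the first claim. For the second, $z\prec e^Az+\epsilon w\prec w$ for small $\epsilon>0$.

**(R3)** *If $z\in\Omega^-$, then $z\prec\pi_-z\prec e_1^+$. The first curve can be taken in the span of $\pi_-z$ and $\pi_+z$.*

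The set $\Omega^-$ is defined by $-\langle Az,z\rangle>\zeta^{-1/2}|z||Az|$. This inequality persists as $\pi_+z$ is scaled down to zero. Apply (R1), then (R2).

**(R4)** *Assume (F1). Then $w\prec e_1^+\prec w'$ for every $b_1$-eigenvector $w$ and every eigenvector $w'\in E^+$.*

By (F1) there is $\lambda>0$ with $|\lambda-b_l|<\sigma b_l$ for $l=1,2$. So $L(z,\lambda z)<0$ for every nonzero $z$ in the sum of the eigenspaces of $b_1$ and $b_2$. This space has dimension at least two, so its nonzero vectors lie in one component of $\Omega^+$. Apply (R1) and (R2).

**Lemma 4.** Assume (F). If $-z$ is future $g_0$-causal at $z$, then $z\prec e_1^+$.

*Proof.* By (R3) we may assume that $-z$ is null and $|z|=1$. By (R2) we may assume $z\notin E^-$. Put $\Theta(z)=g_0|_z(z,z)$, a homogeneous quartic.

*Case 1: at least three distinct eigenvalues occur in $z$.* Then $z$, $Az$ and $A^2z$ are linearly independent. The vector $\xi$ defined by $g_0|_z(z,\cdot)=\langle\xi,\cdot\rangle$ is a nonzero combination of $z$ and $Az$. The gradient $\nabla\Theta(z)$ equals $2A^2z$ plus a combination of $z$ and $Az$. So there is $X$ with
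$$\langle\nabla\Theta(z),X\rangle<0<\langle\xi,X\rangle .$$
For small $\epsilon>0$, the vector $v=-z+\epsilon X$ is future timelike. Since $\langle\nabla\Theta(z),z\rangle=4\Theta(z)=0$, we have $\langle\nabla\Theta(z),v\rangle<0$. A short segment in the direction $v$ is therefore timelike and enters $\Omega^-$. Now apply (R3).

*Case 2: $z=\omega$ lies in a plane $\Pi$ as in Lemma 2, and $R(\omega)=\nu$.* This is the only remaining case. If $b=b_1$, use (R2) and (R4). So assume $b>b_1$.

We choose an index $l$ with $b_l\ne b$, and a smooth function $\psi$ on some $[0,T]$ with $\psi(0)=0$, such that
$$\int_0^Te^{-2\mu t}\ell(t)\,dt<0,\qquad\text{where }\ \ell=(\dot\psi-b_l\psi)^2-\sigma^2b_l^2\psi^2.\tag{8}$$
By (F2), one of the following two choices is available.

- (i) Suppose $|\mu-b_l|<\sigma b_l$. Then $b_l\neq b$, because $\mu<(1-\sigma)b$. Take $\psi=e^{\mu t}\sin(\pi t/T)$. The integral equals $\frac T2\big(\pi^2/T^2+(b_l-\mu)^2-\sigma^2b_l^2\big)$, which is negative for large $T$.
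- (ii) Suppose $\mu\le b_1$. Take $l=1$, and take $\psi=e^{b_1t}$ for $t\ge1$. The integral tends to $-\infty$ as $T\to\infty$.

We now make a second variation, as in the classical conjugate point argument. Let $\varphi$ solve $\dot\varphi-2\mu\varphi=\ell+\eta$ with $\varphi(0)=0$. By (8), we can fix $\eta>0$ so small that $\varphi(T)<0$. On $\Pi$ let $P=A-\nu$, and choose $X\in\Pi$ with $2\langle P\omega,X\rangle=1$. Put
$$u_\epsilon(t)=e^{\nu t}\omega+\epsilon^2e^{-\nu t}\varphi(t)X,\qquad z_\epsilon(t)=u_\epsilon(t)+\epsilon\psi(t)e_l^+ .$$
Then $G(u_\epsilon)=\epsilon^2\varphi+O(\epsilon^4)$ in $C^1[0,T]$, and $\dot u_\epsilon-\nu u_\epsilon=O(\epsilon^2)$. Identity (3) and Lemma 2(b) give
$$L(u_\epsilon,\dot u_\epsilon)=-\epsilon^2(\ell+\eta)+O(\epsilon^4).$$
The function $L$ is additive over orthogonal $A$-invariant subspaces. Hence $L(z_\epsilon,\dot z_\epsilon)=-\eta\epsilon^2+O(\epsilon^4)$.

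So for small $\epsilon>0$, the curve $z_\epsilon$ is future timelike and starts at $\omega$. Moreover $G(u_\epsilon(T))<0$, so $u_\epsilon(T)\in\Omega^-$ by Lemma 2(a).

In case (i), $z_\epsilon(T)=u_\epsilon(T)$, and (R3) finishes the proof.

In case (ii), (R3) gives a timelike curve $u(t)$ in $\Pi$ from $u(0)=u_\epsilon(T)$ to $E^-$. Normalise it, so that $L(u,\dot u)<0$. The curve $u(t)+\epsilon\psi(T)e^{b_1t}e_1^+$ then also has $L<0$. It starts at $z_\epsilon(T)$ and ends at a point $x+se_1^+$ with $x\in E^-$ and $s>0$. Apply (R2). ∎

*Remark.* Case 1 and its time reverse show that $\partial\Omega^\pm$ is not a one-way barrier at points involving three distinct eigenvalues. This is contrary to a statement in [DJ, §3.1], which is used for the first piece of their barrier. Their conclusion of discontinuity is correct, by the Corollary.

### 4.2 Passing to the curved metric

We use the following transfer principle. Suppose a future $g_0$-timelike curve runs from $z$ to $w$. Suppose $r_j\to0^+$, $z_j/r_j\to z$ and $w_j/r_j\to w$. Then $z_j\ll w_j$ for large $j$.

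Indeed, $r^{-2}g_{rz}\to g_0|_z$ locally uniformly as $r\to0$, and a small $C^1$ perturbation of the curve adjusts its endpoints.

**Proposition 5.** If $c$ satisfies (F), then $J^+(c)\subset\overline{I^+(p)}$ for every $p\in J^-(c)$.

*Proof.* Take a causal curve from $p$ converging to $c$. Let $\gamma:[0,\infty)\to B_{r_0}$ be a normalised final piece, and put $\vartheta=\gamma/|\gamma|$. By (4), $|\dot\gamma-A\gamma|\le(\sigma+o(1))|A\gamma|$. So along $\gamma$,
$$\dot R=\frac{2\langle(A-R)\gamma,\dot\gamma\rangle}{|\gamma|^2}\ge2|(A-R)\vartheta|\,\big(|(A-R)\vartheta|-\sigma|A\vartheta|\big)-o(1).$$
We also have $|(A-R)\vartheta|^2-\sigma^2|A\vartheta|^2=\Theta(\vartheta)/\zeta$.

If $\Theta$ were positive at every accumulation point of $\vartheta$, then $\dot R$ would eventually exceed a positive constant. This is impossible because $R$ is bounded. So $\vartheta(t_j)\to z$ along some sequence $t_j\to\infty$, with $\Theta(z)\le0$. Since $f<0$ on $\gamma$, we have $R(z)\le0$, and so $-z$ is future causal.

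Lemma 4 and the transfer principle give $\gamma(t_j)\ll s_je_1^+$ with $s_j\to0^+$. The positive $y_1$-axis is timelike, so $I^+(p)$ contains $se_1^+$ for all $0<s<r_0$.

Let $y\in W^+$. The points $w_j=e^{-jA}y$ satisfy $w_j\ll y$ and tend to $0$. Their directions converge to an eigenvector in $E^+$. By (R4) and the transfer principle, $s_j'e_1^+\ll w_j$ for large $j$, with $s_j'\to0^+$. Hence $W^+\subset I^+(p)$, and Lemma 3(b) finishes the proof. ∎

### 4.3 The global argument

Assume (F) at every saddle, and let $p\in\overline{I^-(q)}$. Take timelike curves from points $p_j\to p$ to $q$, parametrised by $f$. By (H) they lie in a compact subset of $N$. Let $V$ be the finite set of values of $f$ at the critical points in this subset.

The $h$-speed of these curves at parameter $s$ is at most
$$\sqrt\zeta/|df|_h\le C\big(1+\operatorname{dist}(s,V)^{-1/2}\big).$$
This bound is integrable in $s$, so the curves are equicontinuous. A subsequence converges to a continuous curve $\gamma$ in $N$ from $p$ to $q$, with $f(\gamma(s))=s$. It is causal wherever it lies in $M$. It passes through finitely many critical points, and each is a saddle because $f$ increases strictly through it.

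If $p'\in\overline{I^+(p)}$, then $J^+(p')\subset\overline{I^+(p')}\subset\overline{I^+(p)}$. So membership of $\overline{I^+(p)}$ propagates along the regular pieces of $\gamma$. By Proposition 5 it also propagates across each saddle. Hence $q\in\overline{I^+(p)}$, and $M$ is future reflecting. ∎

## 5. Necessity of (F)

In the flat model, (3) shows that $\{G\ge0\}$ is preserved by future causal curves whenever $S\ge0$. We need a version of this for $g$. The barrier has to contain a null geodesic ending at $c$, so there is no strict inequality to perturb. We first straighten such a geodesic, and then absorb the remaining error with a Hardy-type inequality.

### 5.1 Straightening a null geodesic

We use the stable manifold theorem in the following form [K]. At a rest point of a smooth vector field, not necessarily hyperbolic, there is a submanifold whose orbits converge exponentially to the rest point. Its tangent space is the sum of the generalised eigenspaces of the linearisation for the eigenvalues with negative real part.

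**Lemma 6.** Let $\omega$ and $\xi$ be as in Lemma 2(c). There is an admissible chart in which, for small $s>0$, the ray $s\omega$ is a null pregeodesic of $g$ and $g_{s\omega}(\omega,\cdot)=s^2\langle\xi,\cdot\rangle$.

*Proof.* In the Morse chart write $z=r\vartheta$ with $|\vartheta|=1$. Let $\Gamma$ denote the Christoffel symbols of $g$. The Taylor series of $g$ begins with $g_0$. Therefore $\hat g=r^{-2}g_{r\vartheta}$ and $\hat\Gamma=r\Gamma_{r\vartheta}$ extend smoothly across $r=0$. There they equal $g_0$ and its Christoffel symbols at $\vartheta$.

Pregeodesics parametrised so that $\dot z=ru$ with $|u|=1$ are given by the smooth system
$$\dot r=r\langle\vartheta,u\rangle,\qquad\dot\vartheta=u-\langle\vartheta,u\rangle\vartheta,\qquad\dot u=-\hat\Gamma(u,u)+\langle\hat\Gamma(u,u),u\rangle u .$$
The set $\mathcal N=\{\hat g(u,u)=0\}$ is a smooth hypersurface transverse to $\{r=0\}$, because $\hat g$ is nondegenerate. The system is tangent to $\mathcal N$ for $r\ne0$, and hence everywhere. By Lemma 2(c), $(r,\vartheta,u)=(0,\omega,-\omega)$ is a rest point in $\mathcal N$.

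The linearisation $D$ on $T\mathcal N$ at this point satisfies $dr\circ D=-dr$, and $dr\ne0$ on $T\mathcal N$. So $dr$ does not vanish on the generalised eigenspace of $-1$. The stable manifold in $\mathcal N$ therefore contains an orbit with $r>0$.

Along this orbit $\dot r/r\to-1$, so its distance from the rest point is $O(r^\varepsilon)$ for some $\varepsilon\in(0,1]$. Use $s=r$ as parameter, so that $s\partial_s=\langle\vartheta,u\rangle^{-1}\partial_t$. Each $(s\partial_s)^j(\vartheta-\omega)$ is a smooth function of $(r,\vartheta,u)$ that vanishes at the rest point, so it is $O(s^\varepsilon)$. We obtain a null pregeodesic $\gamma$ with
$$\gamma(s)-s\omega\in\mathcal O^{1+\varepsilon}.$$
Define $\xi_s$ by $g_{\gamma(s)}(\gamma'(s),\cdot)=s^2\langle\xi_s,\cdot\rangle$. Then $\xi_s-\xi\in\mathcal O^\varepsilon$.

Write $z=s\omega+Y$ with $Y\perp\omega$. Let $\chi$ be a smooth cutoff, homogeneous of degree zero, equal to $1$ near the ray and supported in $\{|Y|<s\}$. Put
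$$\Psi(z)=z+\chi(z)\Big(\gamma(s)-s\omega+\frac{\langle\xi-\xi_s,Y\rangle}{|\xi_s|^2}\,\xi_s\Big).$$
Then $\Psi-\mathrm{id}\in\mathcal O^{1+\varepsilon}$ and $\Psi(s\omega)=\gamma(s)$. On the ray we have $\langle\xi_s,D\Psi\,Y\rangle=\langle\xi,Y\rangle$ for $Y\perp\omega$. We also have $\langle\xi_s,D\Psi\,\omega\rangle=0=\langle\xi,\omega\rangle$, since $\gamma$ is null. Thus $\Psi^*g$ has the required properties. ∎

### 5.2 The barrier estimate

**Lemma 7.** Let $\alpha>0$, $\beta\in\mathbb R$ and $\theta(t)=e^{-\alpha t}+e^{-\alpha(T-t)}$. There is a constant $C$, independent of $T$, such that every Lipschitz function $u$ on $[0,T]$ satisfies
$$\int_0^T\theta u^2\le C\Big(u(0)^2+u(T)^2+\int_0^T(\dot u-\beta u)^2\Big).$$

*Proof.* Expanding the square gives $\int\dot u^2\le\int(\dot u-\beta u)^2+|\beta|\,(u(0)^2+u(T)^2)$. Next, integrate the inequality $u(t)^2\le2u(0)^2+2t\int\dot u^2$ against $e^{-\alpha t}$. Finally, integrate $u(t)^2\le2u(T)^2+2(T-t)\int\dot u^2$ against $e^{-\alpha(T-t)}$. ∎

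**Proposition 8.** Let $\mu$ and a diagonal matrix $P$ satisfy $S\ge0$, and let $\eta>0$. For all sufficiently small $\delta$, the following hold in the Morse chart.

(a) If $p\in B_\delta$ and $G(p)\ge\eta|p|^2$, then $G\ge-\eta|z|^2$ on $J^+(p)\cap B_\delta$.

(b) Suppose that $\mu=\mu_{ij}$ and that $P=A-\nu$ on $\Pi=\operatorname{span}(e_i^-,e_j^+)$, with $\nu$ as in Lemma 2. Choose $\omega$ in the positive quadrant of $\Pi$, and let $\gamma\subset J^-(c)$ be the null pregeodesic of Lemma 6. If $p\in\gamma\cap B_\delta$, then $G\ge-\eta|z|^2$ on $J^+(p)\cap B_\delta$.

*Proof.* For (a), work in the Morse chart and put $w=z$.

For (b), work in the chart of Lemma 6. This is harmless, because $\Psi(z)=z+o(|z|)$ and $\eta$ is arbitrary. Let $w$ be obtained from $z$ by replacing $x_i$ with $\min(x_i,0)$ and $y_j$ with $\min(y_j,0)$. Then $G=0$ and $w=0$ on $\gamma$.

*Step 1.* We claim that every normalised causal vector $v$ near $0$ satisfies
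$$L(z,v)\le C|z|^\varepsilon\big(|G(z)|+|\rho|^2+|w|^2\big),\qquad\rho=v-(A-P)z.\tag{9}$$
In case (a) this follows from (4).

In case (b), let $d(z)$ be the distance from $z$ to the ray through $\omega$. On the closed positive quadrant of $\Pi$, write $G=\beta_2^2y_j^2-\beta_1^2x_i^2$ with $\beta_1,\beta_2>0$. There $|G|\ge(\beta_2y_j-\beta_1x_i)^2\ge C^{-1}d^2$. For arbitrary $z$, the point $z-w$ lies in this quadrant, and $G(z)=G(z-w)+G(w)$. Hence
$$d(z)^2\le C\big(|G(z)|+|w|^2\big).$$
So it suffices to prove (9) with $d(z)$ in place of $|w|$.

Write $z=s\omega+Y$ with $Y\perp\omega$. Outside the cone $\{|Y|\le s\}$ we have $d\ge|z|/\sqrt2$, and (4) suffices.

Inside the cone we have $d=|Y|$. Put $Q=g-g_0\in\mathcal O^{2+\varepsilon}$. By Lemmas 2(c) and 6, together with (5), on the ray we have $Q(\omega,\cdot)=0$, and $(\partial_XQ)(\omega,\omega)=0$ for $X\perp\xi$. Taylor's theorem gives
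$$|Q_z(\omega,\omega)|\le Cs^\varepsilon\big(s|\langle\xi,Y\rangle|+|Y|^2\big),\qquad|Q_z(\omega,\cdot)|\le Cs^{1+\varepsilon}|Y|,\qquad|Q_z|\le Cs^{2+\varepsilon}.$$
Since $v=\nu s\omega+\rho+(A-P)Y$, it follows that
$$|Q_z(v,v)|\le Cs^{2+\varepsilon}\big(s|\langle\xi,Y\rangle|+|Y|^2+|\rho|^2\big).$$
Finally, $G(z)=2s\langle P\omega,Y\rangle+G(Y)$ and $\xi=-\zeta\nu P\omega$. So $s|\langle\xi,Y\rangle|\le C(|G(z)|+|Y|^2)$, and (4) gives the claim.

*Step 2.* Let $z(t)$, $0\le t\le T$, be a normalised causal curve from $p$ to a point of $B_\delta$. By Lemma 1, $|z(t)|^\varepsilon\le C\delta^\varepsilon\theta(t)$, with $\theta$ as in Lemma 7 for a fixed $\alpha>0$. Put
$$\tilde G=e^{-2\mu t}G,\qquad\tilde\rho=e^{-\mu t}\rho,\qquad\tilde w=e^{-\mu t}w .$$
By (3) and (9),
$$\frac{d\tilde G}{dt}\ge|\tilde\rho|^2-C_1\delta^\varepsilon\theta\,\big(|\tilde G|+|\tilde\rho|^2+|\tilde w|^2\big).$$
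Let $\Lambda(t)=\exp\big(C_1\delta^\varepsilon\int_0^t\theta\operatorname{sgn}\tilde G\big)$. For small $\delta$, independently of the curve, we have $\frac12\le\Lambda\le2$ and
$$\frac d{dt}(\Lambda\tilde G)\ge\tfrac14|\tilde\rho|^2-2C_1\delta^\varepsilon\theta|\tilde w|^2.\tag{10}$$

Each coordinate of $\tilde w$ satisfies
$$\Big|\frac{d\tilde w_l}{dt}-(A_{ll}-P_{ll}-\mu)\tilde w_l\Big|\le|\tilde\rho_l|$$
almost everywhere. This includes the two truncated coordinates. So Lemma 7 gives
$$\int_0^T\theta|\tilde w|^2\le C\Big(|w(0)|^2+|\tilde w(T)|^2+\int_0^T|\tilde\rho|^2\Big).$$
Integrate (10). For small $\delta$ the last integral is absorbed, and we obtain
$$\Lambda(T)\tilde G(T)\ge\Big(G(p)-C_2\delta^\varepsilon|w(0)|^2\Big)-C_2\delta^\varepsilon|\tilde w(T)|^2 .$$
The bracket is nonnegative in case (a) for small $\delta$, and it is zero in case (b). Hence $G(z(T))\ge-2C_2\delta^\varepsilon|z(T)|^2$, which proves both statements. ∎

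### 5.3 End of the proof

Suppose (F) fails at $c$. We will find $p\in J^-(c)$ and $q\in W^+$ with $q\notin\overline{I^+(p)}$. This suffices, because Lemma 3 gives $p\in\overline{I^-(W^-)}\subset\overline{I^-(q)}$.

For $\lambda\neq0$ and $|\lambda-\mu|\ge\sigma|\lambda|$, put
$$\tau(\lambda,\mu)=\frac{\operatorname{sgn}(\lambda-\mu)\,\sigma^2\lambda^2}{|\lambda-\mu|+\sqrt{(\lambda-\mu)^2-\sigma^2\lambda^2}} .$$
This is the root of smaller modulus of $2\tau(\lambda-\mu)=\tau^2+\sigma^2\lambda^2$. It has the sign of $\lambda-\mu$. It is strictly increasing in $\mu$ on each of the two half-lines where it is defined.

**Suppose (F2) fails.** Then some $\mu=\mu_{ij}>b_1$ satisfies $|\lambda-\mu|\ge\sigma|\lambda|$ for every eigenvalue $\lambda$. For the negative eigenvalues this is automatic. Also $j\ne1$, since $\mu<b_j$.

Let $P=A-\nu$ on $\operatorname{span}(e_i^-,e_j^+)$, and give $P$ the entries $\tau(\lambda,\mu)$ in all other coordinates. Then $S=0$, by Lemma 2(b) and the definition of $\tau$. Moreover $G(e_1^+)=\tau(b_1,\mu)<0$.

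Apply Proposition 8(b) with $\eta<|G(e_1^+)|$, and take $p\in\gamma\cap B_\delta$. For small $s>0$, the point $q=se_1^+$ has a neighbourhood in $B_\delta$ on which $G<-\eta|z|^2$. So $q\notin\overline{I^+(p)}$.

**Suppose (F1) fails.** Then $(1-\sigma)b_j\ge(1+\sigma)b_1$ for all $j\ge2$; this is vacuous if $m=1$. We use two barriers, with
$$\mu=\mu_{11},\qquad\mu'=(1+\sigma)b_1>\mu .$$
By Lemma 2, $-(1-\sigma)a_1<\mu<(1-\sigma)b_1$. So $\tau(\lambda,\mu)$ and $\tau(\lambda,\mu')$ are defined for every eigenvalue $\lambda$. Except for the simple eigenvalue $\lambda=b_1$, the numbers $\mu$ and $\mu'$ lie on the same side of $\lambda$.

Let $P=A-\nu$ on $\operatorname{span}(e_1^-,e_1^+)$, with entries $\tau(\lambda,\mu)$ elsewhere. Let $P'$ have the entries $\tau(\lambda,\mu')$ in all coordinates, and let $G'$ be its quadratic form. Both pairs $(\mu,P)$ and $(\mu',P')$ have $S=0$. Also $G'(e_1^+)=-\sigma b_1$.

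In every coordinate other than $y_1$, the entry of $P'$ is strictly larger than that of $P$. This follows from the monotonicity of $\tau$. For the coordinate $x_1$, note that the entry of $P$ is a negative root of the quadratic defining $\tau(-a_1,\mu)$, so it is at most $\tau(-a_1,\mu)$. We can therefore choose $0<\eta<\sigma b_1$ with
$$G'-G\ge2\eta|z|^2\quad\text{on }\{y_1=0\}.$$

Take $\delta$ so that Proposition 8(b) holds for $(\mu,P)$ and Proposition 8(a) holds for $(\mu',P')$. By Lemma 1, there is $\delta'<\min(\delta,r_0)$ such that causal curves with endpoints in $B_{\delta'}$ stay in $B_\delta$. Choose $p\in\gamma\cap B_{\delta'}$ so close to $c$ that $y_1(p)>0$. Consider the open set
$$O=\{z\in B_{\delta'}:\ y_1<0,\ G'(z)<-\eta|z|^2\}.$$
It contains $q=-se_1^+$ for small $s>0$.

A future causal curve from $p$ to $O$ would meet $\{y_1=0\}$ at some point $z\in B_\delta$. By Proposition 8(b), $G(z)\ge-\eta|z|^2$, and hence $G'(z)\ge\eta|z|^2$. By Proposition 8(a), no future causal curve from $z$ reaches $O$. This is a contradiction. So $J^+(p)\cap O=\emptyset$, and $q\notin\overline{I^+(p)}$.

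In both cases $M$ is not future reflecting. Together with Section 4 and time reversal, this proves the Theorem. ∎
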